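\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}

\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\CB}{\mathcal{CB}}

\newcommand{\Hcb}{\mathcal{H}^\infty_{\cb}}
\newcommand{\Gcb}{\mathcal{G}^\infty_{\cb}}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\bn}[1]{\big\|#1\big\|}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BV}{\mathbf{B}_V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\keywords{Holomorphic functions, Operator spaces, Linearization, Approximation properties}
\subjclass{46G20, 46L07, 46B28}

\begin{document}

\title[The holomorphic free operator space]{A short route to the holomorphic free operator space and its approximation properties}
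\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ch\'avez-Dom\'inguez and Dimant proved that the completely bounded holomorphic functions on the unit ball of an operator space $V$ have an operator space predual which linearizes them, and that this predual has the operator approximation property, or the completely metric approximation property, exactly when $V$ does.
We give a short proof of these results.
Linearization is obtained by taking an adjoint, and duality is its scalar case.
The two approximation theorems then follow together from Fej\'er's theorem and dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

To linearize a class of functions is to find a space through which all of them factor by means of linear maps.
For bounded holomorphic functions on the unit ball $B_X$ of a Banach space this was done by Mujica \cite{Mujica-linearization}. He also showed that the resulting space $\mathcal{G}^\infty(B_X)$ has the approximation property, or the metric approximation property, precisely when $X$ does.
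An operator space $V$ carries a norm on each matrix space $M_n(V)$, and a linearization in this category should see all of these norms.
Ch\'avez-Dom\'inguez and Dimant \cite{CDD} achieved this with the space $\Hcb(B_V,W)$ of holomorphic functions $f:B_V\to W$ whose entrywise actions on the balls $B_{M_n(V)}$ are bounded independently of $n$.

Their main result has three parts.
First, the closed span $\Gcb(B_V)$ of the point evaluations $\delta(x)$ is an operator space predual of $\Hcb(B_V,\C)$ \cite[Thm. 4.2]{CDD}.
Second, the diagram
\[
\xymatrix{\Gcb(B_V)\ar@{-->}[rd]^{\widehat{f}}\\
     B_V\ar[r]^{f}\ar^{\delta}[u]& W }
\]
identifies $\Hcb(B_V,W)$ with $\CB(\Gcb(B_V),W)$ completely isometrically, and this determines $\Gcb(B_V)$ \cite[Thm. 6.1]{CDD}.
Third, each of the completely metric approximation property (CMAP) and the operator approximation property (OAP) holds for $\Gcb(B_V)$ if and only if it holds for $V$ \cite[Thms. 7.8 and 7.11]{CDD}.
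The purpose of this note is to prove all three parts, for arbitrary $V$ and $W$, by a shorter argument (Theorem \ref{thm-linearization}, Corollary \ref{cor-predual} and Theorem \ref{thm-transference}).

In \cite{CDD} the predual comes first, either from theorems of Kaijser \cite{Kaijser} and Le Merdy \cite{LeMerdy} or from the Krein--Smulian theorem.
Its matrix unit ball is then computed with the separation theorem for matrix convex sets \cite{Effros-Webster}, and linearization is deduced from that computation.
The same constructions have recently been developed for completely Lipschitz maps \cite{CDD-Lipschitz}.
For the OAP, the proof in \cite{CDD} follows \cite{Mujica-linearization,ADGM}. It extends holomorphic functions to infinite matrices, proves a matrix version of Grothendieck's description of compact sets, and compares two locally convex topologies on $\Hcb(B_V,W)$.

None of these steps is needed here.
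In Section \ref{sec-linearization} we begin with the linearization, which is a restriction of the adjoint of $\varphi\mapsto\varphi\circ f$, and we read off the duality by taking $W=\C$.
In Section \ref{sec-transference} we approximate the identity of $\Gcb(B_V)$ by the linearizations of $\sigma_N\circ T_\alpha$, where $\sigma_N$ is a Fej\'er mean of $\delta$ and the $T_\alpha$ are finite rank maps on $V$.
The difficulty is that the OAP gives no bound on $\n{T_\alpha}_{\cb}$.
We get around it by comparing two rates. At a given infinite matrix, linearizations are controlled by evaluations at a sequence of finite matrices $x_k$ with weights $2^{-k}$ (Lemma \ref{lemma-domination}), while the values of $\sigma_N\circ T_\alpha$ at $x_k$ eventually grow at most like $k^N$.
Dominated convergence does the rest.

Several ingredients have been used before.
The formula for $\widehat f$ and the use of Fej\'er means go back to \cite{Mujica-linearization}, and the maps $\sigma_N\circ T_\alpha$ are those used for the CMAP in \cite{CDD}.
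Deriving duality from a universal property is familiar for Lipschitz-free spaces, see \cite{CDW}.
The quotient map in the proof of Lemma \ref{lemma-domination} appears in \cite[Sec. 5]{CDD}, and the lemma itself is a substitute for \cite[Props. 5.4 and 7.3]{CDD}.
Finally, Jung \cite[Lemma 3.2]{Jung} controls unbounded nets of operators on Lipschitz-free Banach spaces by a tail estimate along a weighted null sequence, in the same spirit as Proposition \ref{prop-lifting}(c).
What we contribute is the shorter proof, which uses only the textbook facts listed in Section \ref{sec-prelim} and no result from the papers just mentioned.

\section{Notation and preliminaries}\label{sec-prelim}

Scalars are complex and operator spaces are complete.
We write $X'$ for the dual of $X$ and $B_X$ for its open unit ball.
If $f$ is a function and $x=(x_{ij})$ is a matrix with entries in its domain, we put $f[x]=(f(x_{ij}))$.

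\subsection{Polynomials and holomorphic functions}

A function between open subsets of Banach spaces is holomorphic when it is Fr\'echet differentiable.
A holomorphic $g:B_X\to Y$ has a Taylor series $\sum_{m\ge0}P_m$ at $0$, where $P_m:X\to Y$ is a continuous $m$-homogeneous polynomial, and
\begin{equation}\label{eqn-Cauchy}
\int_\T \lambda^{-m}g(\lambda x)\,d\lambda=
\begin{cases}P_m(x),& m\ge0,\\ 0,& m<0,\end{cases}
\qquad x\in B_X
\end{equation}
(see \cite[Sec. 7]{Mujica-book}). Here $d\lambda$ is normalized Haar measure on the circle.
The Fej\'er kernel $K_N(\lambda)=\sum_{|m|\le N}\big(1-\frac{|m|}{N+1}\big)\lambda^{-m}$ is nonnegative and has integral $1$. Fej\'er's theorem says that $\int_\T K_N(\lambda)h(\lambda)\,d\lambda\to h(1)$ for every continuous $h:\T\to Y$ \cite[Sec. I.2]{Katznelson}.

\subsection{Operator spaces}

We need three facts from the duality theory of operator spaces, which can be found in \cite{Blecher}, \cite[Chaps. 3 and 4]{Effros-Ruan} and \cite[Chap. 2]{Pisier}.

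\begin{enumerate}[(F1)]
\item The identity $M_n(\CB(X,Y))=\CB(X,M_n(Y))$ makes $\CB(X,Y)$, and in particular $X'$, an operator space. The inclusion $X\subseteq X''$ is a complete isometry, and $\n{T'}_{\cb}=\n{T}_{\cb}$ for $T\in\CB(X,Y)$.

\item If $q\in\CB(X,Y)$ and $q'$ is a complete isometry, then $q$ maps $B_{M_n(X)}$ onto $B_{M_n(Y)}$ for every $n$. (By the closed range theorem $q$ induces an isomorphism $X/\ker q\to Y$. Its adjoint is a completely isometric bijection, so it is one too, by (F1).)

\item Given positive integers $(n_i)_{i\in I}$, let $E$ be the $\ell_1$-sum of the spaces $S_1^{n_i}=M_{n_i}'$. Let $e_i\in M_{n_i}(E)$ be the matrix formed by the coordinate functionals in the $i$-th summand. The entries of the $e_i$ span a dense subspace of $E$. For every operator space $W$, the map $S\mapsto(S[e_i])_{i\in I}$ is an isometry of $\CB(E,W)$ onto $\ell_\infty\{M_{n_i}(W):i\in I\}$.
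\end{enumerate}

Let $\K(X)$ be the completion of $\bigcup_nM_n(X)$, where finite matrices are padded with zeros. Each $T\in\CB(X,Y)$ acts entrywise from $\K(X)$ to $\K(Y)$ with norm $\n{T}_{\cb}$.
A net $(T_\alpha)$ converges to $T$ in the \emph{stable point norm topology} $\tau$ if $T_\alpha[z]\to T[z]$ for every $z\in\K(X)$.
The space $X$ has the \emph{OAP} if $Id_X$ is in the $\tau$-closure of the finite rank maps in $\CB(X,X)$ \cite[Sec. 11.2]{Effros-Ruan}.
(In \cite{CDD} the topology $\tau$ is described as uniform convergence on compact subsets of $\K(X)$, which is equivalent by \cite[Prop. 4.3.1]{Webster}.)
It has the \emph{CMAP} if $Id_X$ is a pointwise limit of finite rank complete contractions.
Since finite matrices are dense in $\K(X)$, pointwise convergence and $\tau$-convergence agree for complete contractions, so $\tau$ can be used in both definitions.

\subsection{Completely bounded holomorphic functions}

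Let $V$ and $W$ be operator spaces. Put $\BV=\bigsqcup_nB_{M_n(V)}$, and let $n_x$ be the size of $x\in\BV$.
Following \cite{CDD}, $\Hcb(B_V,W)$ consists of the holomorphic functions $f:B_V\to W$ for which
\[
\n{f}_{\Hcb}=\sup_{x\in\BV}\n{f[x]}<\infty .
\]
Its matrix norms are induced by the embedding $f\mapsto(f[x])_{x}$ into $\ell_\infty\{M_{n_x}(W):x\in\BV\}$. Equivalently,
\begin{equation}\label{eqn-matrix-norms}
M_n(\Hcb(B_V,W))=\Hcb(B_V,M_n(W)).
\end{equation}
We do not need to know beforehand that this space is complete, as that will follow from Theorem \ref{thm-linearization}.
Every $f\in\Hcb(B_V,W)$ vanishes at $0$, because testing on the $n\times n$ zero matrix gives $n\n{f(0)}\le\n{f}_{\Hcb}$.
It is also immediate that
\begin{equation}\label{eqn-composition}
\n{S\circ f}_{\Hcb}\le\n{S}_{\cb}\n{f}_{\Hcb}
\end{equation}
for every completely bounded linear map $S$ defined on $W$.

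\section{The linearization property and the predual}\label{sec-linearization}

From now on $V$ is a fixed operator space and $H=\Hcb(B_V,\C)$.
For $x\in B_V$ let $\delta(x)\in H'$ be evaluation at $x$, and set
\[
G=\Gcb(B_V)=\overline{\spa}\{\delta(x):x\in B_V\}\subseteq H'.
\]
This is the space of \cite{CDD}, with the same operator space structure.
We first check that $\delta$ is one of the functions to be linearized.

\begin{lemma}\label{lemma-delta}
The map $\delta$ belongs to $\Hcb(B_V,G)$, and $\n{\delta}_{\Hcb}\le1$.
\end{lemma}

\begin{proof}
For $x\in B_{M_n(V)}$, the matrix $\delta[x]\in M_n(H')=\CB(H,M_n)$ is the map $f\mapsto f[x]$. It is a coordinate of the embedding that defines the matrix norms of $H$, so $\n{\delta[x]}\le1$.

Now fix $x\in B_V$. Let $h\in V$ satisfy $t:=\n{h}/(1-\n{x})\le1/2$, and let $f\in H$ have norm at most $1$. Cauchy's inequalities for $\lambda\mapsto f(x+\lambda h)$ give
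\[
|df(x)h|\le t,\qquad |f(x+h)-f(x)-df(x)h|\le\sum_{m\ge2}t^m\le2t^2 .
\]
These bounds do not depend on $f$, so $\delta:B_V\to H'$ is Fr\'echet differentiable at $x$. The values of its derivative are limits of difference quotients, hence lie in $G$.
\end{proof}

This is all the preparation that the linearization theorem requires.

\begin{theorem}\label{thm-linearization}
Let $W$ be an operator space. For each $f\in\Hcb(B_V,W)$ there is a unique bounded linear map $\widehat f:G\to W$ with $\widehat f\circ\delta=f$.
The correspondence $f\mapsto\widehat f$ is a completely isometric isomorphism of $\Hcb(B_V,W)$ onto $\CB(G,W)$.
\end{theorem}

\begin{proof}
Uniqueness holds because $\delta(B_V)$ spans a dense subspace of $G$.
Define $C_f:W'\to H$ by $C_f\varphi=\varphi\circ f$.
Applying \eqref{eqn-matrix-norms} and \eqref{eqn-composition} to $\varphi\in M_n(W')=\CB(W,M_n)$ gives $\n{C_f}_{\cb}\le\n{f}_{\Hcb}$.
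The adjoint $C_f':H'\to W''$ sends $\delta(x)$ to $f(x)$, so it maps $G$ into the closed subspace $W$. Let $\widehat f$ be its restriction to $G$. By (F1), \eqref{eqn-composition} and Lemma \ref{lemma-delta},
\[
\bn{\widehat f}_{\cb}\le\n{f}_{\Hcb}=\bn{\widehat f\circ\delta}_{\Hcb}\le\bn{\widehat f}_{\cb}.
\]
Every $S\in\CB(G,W)$ is the linearization of $S\circ\delta$, so $f\mapsto\widehat f$ is a surjective linear isometry.
Replacing $W$ by $M_n(W)$ shows that it is a complete isometry.
\end{proof}

The other structural properties of $G$ are formal consequences.
We write $\beta:G\to V$ for the linearization of the inclusion $B_V\to V$, which is a complete contraction.

\begin{corollary}\label{cor-predual}
\begin{enumerate}[(a)]
\item $G'=H$ completely isometrically, under the pairing inherited from $G\subseteq H'$.
\item Let $G_1$ be an operator space and $\delta_1\in\Hcb(B_V,G_1)$. Suppose that, for every $W$, the map $S\mapsto S\circ\delta_1$ is an isometry of $\CB(G_1,W)$ onto $\Hcb(B_V,W)$. Then $\widehat{\delta_1}:G\to G_1$ is a completely isometric isomorphism.
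\item $\n{\delta[x]}=\n{x}$ for every $x\in\BV$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Take $W=\C$ in Theorem \ref{thm-linearization}. The equality $\widehat f(u)=u(f)$ holds for $u=\delta(x)$, hence for all $u\in G$.

(b) The choice $S=Id_{G_1}$ shows that $\n{\delta_1}_{\Hcb}\le1$, so $\widehat{\delta_1}$ is a complete contraction. The hypothesis also gives a complete contraction $R:G_1\to G$ with $R\circ\delta_1=\delta$. The two maps are mutually inverse, by uniqueness of the factorizations through $\delta$ and $\delta_1$.

(c) For $x\ne0$, the Schwarz lemma applied to $\lambda\mapsto\delta[\lambda x/\n{x}]$ gives $\n{\delta[x]}\le\n{x}$. The opposite inequality follows from $x=\beta[\delta[x]]$.
\end{proof}

\section{Transference of approximation properties}\label{sec-transference}

We start by approximating $\delta$ with polynomials, which have the advantage of being defined on all of $V$ (compare \cite[Prop. 5.2]{Mujica-linearization}).
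Let $P_m:V\to G$ be the Taylor polynomials of $\delta$ at $0$. We have $P_0=0$, and for $N\in\N$ we put
\[
\sigma_N=\sum_{m=1}^N\Big(1-\frac{m}{N+1}\Big)P_m .
\]

\begin{lemma}\label{lemma-Fejer}
\begin{enumerate}[(a)]
\item Every finite matrix $y$ over $V$ satisfies $\n{P_m[y]}\le\n{y}^m$ for $m\ge1$, and hence $\n{\sigma_N[y]}\le N(1+\n{y})^N$.
\item $\n{\sigma_N}_{\Hcb}\le1$ for every $N$, and $\widehat{\sigma_N}\to Id_G$ in $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\BV$, formula \eqref{eqn-Cauchy} applied to each entry gives
\[
P_m[x]=\int_\T\lambda^{-m}\delta[\lambda x]\,d\lambda,\qquad
\sigma_N[x]=\int_\T K_N(\lambda)\delta[\lambda x]\,d\lambda .
\]
Both matrices have norm at most $1$ by Lemma \ref{lemma-delta}. This proves (a), by homogeneity, and the norm bound in (b).
By Fej\'er's theorem, $\widehat{\sigma_N}\delta(x)=\sigma_N(x)\to\delta(x)$ for all $x\in B_V$.
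Being complete contractions, the maps $\widehat{\sigma_N}$ therefore converge to $Id_G$ pointwise on $G$, and so in $\tau$.
\end{proof}

The next lemma bounds the seminorms that define $\tau$ in terms of values at finite matrices.
It matters that $\n{f}_{\Hcb}$ does not appear in the bound.

\begin{lemma}\label{lemma-domination}
Let $u\in\K(G)$ with $\n{u}<1/2$. There is a sequence $(x_k)$ in $\BV$ such that
\[
\bn{\widehat f[u]}\le\sum_{k=1}^\infty2^{-k}\n{f[x_k]}
\]
for every operator space $W$ and every $f\in\Hcb(B_V,W)$.
\end{lemma}

\begin{proof}
Let $E$ be the $\ell_1$-sum of the spaces $S_1^{n_x}$, $x\in\BV$. By (F3) there is $q\in\CB(E,G)$ with $q[e_x]=\delta[x]$ for all $x\in\BV$.
For $S\in\CB(G,M_n)$, (F3) and Theorem \ref{thm-linearization} give
\[
\n{Sq}_{\cb}=\sup_{x\in\BV}\n{S[\delta[x]]}=\n{S\circ\delta}_{\Hcb}=\n{S}_{\cb}.
\]
Thus $q'$ is a complete isometry and (F2) applies.

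Call a finite matrix over $E$ \emph{finitely supported} if its entries lie in the span of finitely many summands.
An element of $\K(G)$ of norm less than $t$ can be approximated arbitrarily well by matrices $q[v]$ with $v$ finitely supported and $\n{v}<t$: truncate it, lift the truncation by (F2), and perturb the entries of the lift.
We may therefore choose finitely supported $v_1,v_2,\dotsc$ recursively so that
\[
\n{v_k}<2^{-k}\qquad\text{and}\qquad\Big\|u-\sum_{j=1}^kq[v_j]\Big\|<2^{-k-1}.
\]
Let $F_k\subset\BV$ be a nonempty finite set whose summands support $v_k$, and put $x_k=\bigoplus_{x\in F_k}x\in\BV$.

Given $f$, use (F3) to define $S_k:E\to W$ by $S_k[e_x]=f[x]$ for $x\in F_k$ and $S_k[e_x]=0$ otherwise.
This map agrees with $\widehat fq$ on the entries of $v_k$. Each $f[x]$ with $x\in F_k$ is a diagonal block of $f[x_k]$, so
\[
\bn{\widehat f[q[v_k]]}=\n{S_k[v_k]}\le2^{-k}\max_{x\in F_k}\n{f[x]}\le2^{-k}\n{f[x_k]}.
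\]
Since $u=\sum_kq[v_k]$, summing over $k$ finishes the proof.
\end{proof}

We can now pass from maps on $V$ to maps on $G$.
For $T\in\CB(V,V)$, Lemma \ref{lemma-Fejer}(a) shows that $\sigma_N\circ T$ belongs to $\Hcb(B_V,G)$, however large $\n{T}_{\cb}$ may be.
Let $\Gamma_N(T)\in\CB(G,G)$ be its linearization.

\begin{proposition}\label{prop-lifting}
Fix $N\in\N$.
\begin{enumerate}[(a)]
\item If $T$ has finite rank, so does $\Gamma_N(T)$.
\item If $T$ is a complete contraction, so is $\Gamma_N(T)$.
\item If $T_\alpha\to Id_V$ in $\tau$, then $\Gamma_N(T_\alpha)\to\widehat{\sigma_N}$ in $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) On the finite-dimensional space $T(V)$, the polynomial $\sigma_N$ is a finite sum of monomials with coefficients in $G$. The span of these coefficients contains $\Gamma_N(T)\delta(x)=\sigma_N(Tx)$ for every $x\in B_V$, so it contains the range of $\Gamma_N(T)$.

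(b) In this case $T$ maps $\BV$ into itself, so $\n{\sigma_N\circ T}_{\Hcb}\le\n{\sigma_N}_{\Hcb}\le1$.

(c) By scaling, it suffices to test convergence on $u\in\K(G)$ with $\n{u}<1/2$. With $(x_k)$ as in Lemma \ref{lemma-domination},
\begin{equation}\label{eqn-series}
\bn{\Gamma_N(T_\alpha)[u]-\widehat{\sigma_N}[u]}\le\sum_{k=1}^\infty2^{-k}\bn{\sigma_N[T_\alpha[x_k]]-\sigma_N[x_k]}.
\end{equation}
Each term tends to $0$, because $T_\alpha\to Id_V$ pointwise, $\sigma_N$ is continuous, and $x_k$ has finitely many entries.

To dominate the series, consider the block diagonal matrix $z=\bigoplus_kx_k/k$.
Its blocks tend to $0$, so $z\in\K(V)$, and $\n{z}\le1$.
As $T_\alpha[z]\to z$, there is $\alpha_0$ such that $\n{T_\alpha[z]}\le2$ for $\alpha\ge\alpha_0$, that is,
\[
\n{T_\alpha[x_k]}\le2k\qquad\text{for all $k\in\N$ and all $\alpha\ge\alpha_0$.}
\]
By Lemma \ref{lemma-Fejer}(a), the $k$-th term in \eqref{eqn-series} is then at most $2^{1-k}N(1+2k)^N$, which is summable in $k$.
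Hence the tails of the series are small uniformly in $\alpha\ge\alpha_0$, and its sum tends to $0$.
\end{proof}

Both transference results now follow from one argument.

\begin{theorem}\label{thm-transference}
An operator space $V$ has the OAP (resp. the CMAP) if and only if $\Gcb(B_V)$ has the OAP (resp. the CMAP).
\end{theorem}

\begin{proof}
Let $\mathcal F(X)$ be the set of finite rank maps (resp. finite rank complete contractions) in $\CB(X,X)$. The property in question says that $Id_X$ lies in the $\tau$-closure of $\mathcal F(X)$.

Suppose that $T_\alpha\in\mathcal F(V)$ and $T_\alpha\to Id_V$ in $\tau$.
By Proposition \ref{prop-lifting}, each $\widehat{\sigma_N}$ is the $\tau$-limit of the net $(\Gamma_N(T_\alpha))_\alpha$, which lies in $\mathcal F(G)$.
So the $\tau$-closure of $\mathcal F(G)$ contains every $\widehat{\sigma_N}$, and by Lemma \ref{lemma-Fejer}(b) it contains $Id_G$.

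Conversely, suppose that $S_\alpha\in\mathcal F(G)$ and $S_\alpha\to Id_G$ in $\tau$.
The linear map $P_1=d\delta(0):V\to G$ is a complete contraction by Lemma \ref{lemma-Fejer}(a), and differentiating $\beta\delta(x)=x$ at $0$ gives $\beta P_1=Id_V$.
Thus $\beta S_\alpha P_1\in\mathcal F(V)$, and for every $z\in\K(V)$ we have $\beta[S_\alpha[P_1[z]]]\to\beta[P_1[z]]=z$.
\end{proof}

\end{document}
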